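\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\DD{\mathbb{D}}
\newcommand\LL{\mathcal{L}}
\newcommand\MM{\mathcal{M}}
\newcommand\CC{\mathcal{C}}
\newcommand\gm{\mathsf{R}}
\newcommand\Luk{\mathsf{Luk}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Span{\operatorname{span}}
\DeclareMathOperator*{\Res}{Res}

\title[A sharp master theorem]{A sharp master theorem for generalized orthogonal polynomials of type \(R_{II}\)}
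\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Song proved a master theorem that expresses the generalized moments of \(R_{II}\) polynomials as weight sums of lattice paths, provided that a certain vector space has a good basis. In this paper, we prove a master theorem with no basis condition. It holds for recurrences with any fixed number of terms and with polynomial coefficients of arbitrary degree, whenever the weight sums converge, and it contains an explicit residue term. For \(R_{II}\) polynomials, we deduce that the formula of Kim and Song holds if and only if a good basis exists, and that this happens if and only if consecutive polynomials are coprime. We also determine all linear functionals for which \(R_{II}\) polynomials are orthogonal, and we give a finite path model and a closed formula for the generalized moments when the recurrence coefficients are constant. These results solve both open problems of Kim and Song.
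\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider the polynomials given by \(P_{-1}(x)=0\), \(P_0(x)=1\), and
\begin{equation}\label{eq:R2}
  P_{m+1}(x)=(x-b_m)P_m(x)-\gamma_m(x)P_{m-1}(x),
  \qquad \gamma_m(x)=c_mx^2+a_mx+\lambda_m,
\end{equation}
where \(\gamma_m(x)\) is a nonzero polynomial for each \(m\ge1\). Following Kim and Song \cite{KimSong}, we call them \emph{generalized orthogonal polynomials of type \(R_{II}\)}, or \emph{\(R_{II}\) polynomials}. Put
\begin{equation}\label{eq:QW}
  d_m(x)=\gamma_1(x)\cdots\gamma_m(x),\qquad
  Q_m(x)=\frac{P_m(x)}{d_m(x)},\qquad
  W=\Span\{x^nQ_m(x):n,m\ge0\}.
\end{equation}
The \emph{generalized moments} of a linear functional \(\LL\) on \(W\) are the values \(\LL(x^nP_r(x)Q_s(x))\).

If every \(\gamma_m\) is constant, the \(P_m\) are ordinary orthogonal polynomials, and the theory of Flajolet \cite{Flajolet} and Viennot \cite{Viennot} describes their generalized moments by Motzkin paths. Ismail and Masson \cite{IM} studied the cases in which every \(\gamma_m\) has degree one (type \(R_I\)) or degree two (type \(R_{II}\)), assuming that \(P_m\) does not vanish at the zeros of \(\gamma_m\). Path models were found by Kamioka \cite{Kamioka} for Laurent biorthogonal polynomials and by Kim and Stanton \cite{KimStanton} for type \(R_I\).

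The master theorem of Kim and Song \cite[Theorem~4.3]{KimSong} contains all of these models. It says that if \(W\) has a \emph{good basis}, then some linear functional \(\LL\) on \(W\) satisfies
\begin{equation}\label{eq:path}
  \LL(x^nP_r(x)Q_s(x))=\sum_{p\in\gm_{n,r,s}}\wt(p),\qquad n,r,s\ge0.
\end{equation}
Here \(\gm_{n,r,s}\) is a set of weighted lattice paths from \((0,r)\) to \((n,s)\). These paths can move backward, so the sum is usually infinite. Kim and Song posed two problems. The first is to characterize the recurrence coefficients for which a good basis exists \cite[Problem~4.5]{KimSong}. The second, raised for constant recurrence coefficients, is to find a path model that computes the generalized moments in a finite process \cite[Problem~7.4]{KimSong}.

\medskip

In this paper, we remove the basis condition from the master theorem and solve both problems. We work with the more general recurrence
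\begin{equation}\label{eq:rec}
  P_{m+1}(x)=xP_m(x)-\sum_{k=\max(0,m-\ell)}^{m}\gamma_{m,k}(x)P_k(x),
\end{equation}
where \(\ell\ge1\) is arbitrary and the \(\gamma_{m,k}(x)\) are polynomials of arbitrary degree with \(\gamma_{k+\ell,k}\ne0\). The functions \(Q_m\) and the paths have natural analogues in this setting. Our only further assumption is that the sums in \eqref{eq:path} converge, either numerically or as formal power series.

Call \(\alpha\) a \emph{persistent zero} if \(P_m(\alpha)=0\) for all large \(m\). Our main result, Theorem~\ref{thm:master}, states that there is always a linear functional \(\LL\) on \(W\) such that
\[
  \LL(x^nP_r(x)Q_s(x))=\sum_{p\in\gm_{n,r,s}}\wt(p)
  +\sum_{\alpha}\Res_{x=\alpha}\,x^nP_r(x)Q_s^*(x).
\]
Here \(Q_s^*\) is an explicit rational function, and \(\alpha\) runs over the persistent zeros in a certain disk \(\DD\). The theorem also states that \eqref{eq:path} can be achieved if and only if \(\DD\) contains no persistent zero. In Theorem~\ref{thm:good}, we show that a good basis exists if and only if there is no persistent zero at all.

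For \(R_{II}\) polynomials, \(\DD\) is the whole field, and we obtain
\[
  \text{\eqref{eq:path} holds for some \(\LL\)}
  \iff \text{\(W\) has a good basis}
  \iff \gcd(P_m,\gamma_m)=1 \text{ for all } m\ge1.
\]
For coefficients of higher degree, \eqref{eq:path} can hold even though no good basis exists; see Example~\ref{ex:outer}.

The master theorem concerns one particular functional. In Theorem~\ref{thm:all}, we give a formula for the generalized moments of \emph{every} functional on \(W\) for which given \(R_{II}\) polynomials are orthogonal. When \eqref{eq:path} holds, it follows that orthogonality determines \(\LL\) up to a scalar exactly when \(c_m=0\) for infinitely many \(m\). The second problem of Kim and Song is solved in Theorem~\ref{thm:finite} using \L{}ukasiewicz paths.

\medskip

Two other lines of work are close to ours. When all \(\gamma_{m,k}\) are constants, \eqref{eq:rec} defines the \(d\)-orthogonal polynomials with \(d=\ell\) \cite{Maroni}, and path formulas in this case are due to Viennot \cite{Viennot} and Sokal \cite{Sokal}. For \(R_{II}\) recurrences, Beckermann, Derevyagin, and Zhedanov \cite[Section~2]{BDZ} constructed an orthogonality functional as a contour integral. They assume that the associated tridiagonal pencil is bounded and that the zeros of the \(\gamma_m\) lie in its resolvent set, which rules out persistent zeros. We borrow from this operator approach the matrix form of the recurrence and the use of solutions of the second kind. The new steps are to determine all linear relations among the \(x^nQ_m\) and to evaluate the path sums on each of them.

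\medskip

The paper is organized as follows. Section~\ref{sec:pre} contains the definitions. In Section~\ref{sec:good}, we characterize the existence of a good basis, and in Section~\ref{sec:master}, we prove the master theorem. In Section~\ref{sec:all}, we classify the orthogonality functionals of \(R_{II}\) polynomials. Finally, Section~\ref{sec:const} treats constant recurrence coefficients.

\section{Preliminaries}\label{sec:pre}

In this section, we define the polynomials, the paths, and good bases. We work over an algebraically closed field \(K\) that is complete for an absolute value, which may be non-archimedean or trivial. Every field with an absolute value embeds in such a field. Since extending scalars does not affect linear independence or the solvability of linear equations, nothing is lost by this convention.

\begin{definition}\label{def:typeR}
Let \(\ell\ge1\). For \(m,k\ge0\), let \(\gamma_{m,k}(x)=\sum_{i\ge0}\gamma_{m,k,i}\,x^i\in K[x]\), where \(\gamma_{m,k}=0\) unless \(k\le m\le k+\ell\), and \(\gamma_{k+\ell,k}\ne0\) for all \(k\). The polynomials defined by \(P_0=1\) and \eqref{eq:rec} are called \emph{polynomials of type \(R\) with bandwidth \(\ell\)}. They are \emph{proper} if \(\deg\gamma_{m,k}\le m-k+1\) for all \(m\ge k\). Their set of \emph{persistent zeros} is
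\[
  Z=\{\alpha\in K: P_m(\alpha)=0\text{ for all sufficiently large } m\}.
\]
\end{definition}

The \(R_{II}\) polynomials are the case \(\ell=1\), \(\gamma_{m,m}=b_m\), and \(\gamma_{m,m-1}=\gamma_m\). In particular, they are proper.

Define the matrix \(J=(J_{m,k})_{m,k\ge0}\) by
\[
  J_{m,k}=x\delta_{m,k}-\delta_{m+1,k}-\gamma_{m,k}(x),
\]
and let \(e_0,e_1,\dots\) be the unit column vectors. If \(P\) is the column vector \((P_m)_{m\ge0}\), then \eqref{eq:rec} reads \(JP=0\). The last nonzero entry in column \(k\) of \(J\) is \(J_{k+\ell,k}=-\gamma_{k+\ell,k}\). Hence the equations in the next definition can be solved recursively and uniquely.

\begin{definition}\label{def:Q}
Let \(Q_0,\dots,Q_{\ell-1}\) be the standard basis of \(K(x)^\ell\), and let \(Q_0^*=\dots=Q_{\ell-1}^*=0\). For \(m\ge\ell\), define \(Q_m\in K(x)^\ell\) and \(Q_m^*\in K(x)\) by requiring that the row vectors \(Q=(Q_m)_{m\ge0}\) and \(Q^*=(Q_m^*)_{m\ge0}\) satisfy
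\begin{equation}\label{eq:QJ}
  QJ=0,\qquad Q^*J=-e_0^T.
\end{equation}
Let \(W=\Span_K\{x^nQ_m:n,m\ge0\}\).
\end{definition}

For \(R_{II}\) polynomials, \(QJ=0\) reads \(\gamma_{k+1}Q_{k+1}=(x-b_k)Q_k-Q_{k-1}\) with \(Q_{-1}=0\), so this agrees with \eqref{eq:QW}. In this case \(Q_m^*=P_m^*/d_m\), where the polynomials \(P_m^*\) of the second kind are given by \(P_0^*=0\), \(P_1^*=1\), and \eqref{eq:R2} for \(m\ge1\).

For \(i,k\ge0\), the first equation in \eqref{eq:QJ} gives a linear relation among the \(x^nQ_m\):
\begin{equation}\label{eq:rel}
  \sum_{m\ge0}x^iJ_{m,k}(x)Q_m(x)=0.
\end{equation}
We say that a pair \((n,m)\) \emph{occurs} in \eqref{eq:rel} if the coefficient of \(x^n\) in \(x^iJ_{m,k}\) is nonzero.

\begin{definition}\label{def:good}
A set \(S\subseteq\ZZ_{\ge0}^2\) is \emph{closed} if there is no relation \eqref{eq:rel} in which exactly one of the occurring pairs lies outside \(S\). A family \((x^nQ_m)_{(n,m)\in S}\) is a \emph{good basis} if it is a basis of \(W\) and the only closed set containing \(S\) is \(\ZZ_{\ge0}^2\).
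\end{definition}

In other words, every \(x^nQ_m\) is reached from the basis by repeatedly solving \eqref{eq:rel} for a single new term. For \(R_{II}\) polynomials, this is \cite[Definition~4.2]{KimSong}. As in the proof of \cite[Theorem~4.3]{KimSong}, terms are distinguished by their indices \((n,m)\), even if two of them happen to be equal as functions.

\begin{definition}\label{def:paths}
An \emph{\(R\) path} is a finite lattice path in \(\ZZ\times\ZZ_{\ge0}\) with the following steps:
\begin{itemize}
\item the up step \(U=(1,1)\), of weight \(1\);
\item for each nonzero \(\gamma_{m,k,i}\), the step \((1-i,k-m)\) from height \(m\) to height \(k\), of weight \(\gamma_{m,k,i}\).
\end{itemize}
The weight \(\wt(p)\) of a path is the product of the weights of its steps. For \(n\in\ZZ\) and \(r,s\ge0\), let \(\gm_{n,r,s}\) be the set of \(R\) paths from \((0,r)\) to \((n,s)\), and let
\[
  \mu_{n,r,s}=\sum_{p\in\gm_{n,r,s}}\wt(p).
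\]
\end{definition}

For \(R_{II}\) polynomials, the steps other than \(U\) are \(H=(1,0)\), \(D=(1,-1)\), \(V=(0,-1)\), and \(B=(-1,-1)\). Starting at height \(m\), they have weights \(b_m\), \(\lambda_m\), \(a_m\), and \(c_m\), respectively. Thus we recover the \(R_{II}\) paths of \cite{KimSong}, apart from those of weight zero.

The \emph{excess} of a point \((n,m)\) is \(m-n\). In the proper case no step increases the excess, so
\begin{equation}\label{eq:proper}
  \mu_{n,0,m}=0\qquad\text{for all integers } n<m.
\end{equation}

From Section~\ref{sec:master} on, we assume that the sums \(\mu_{n,r,s}\) converge unconditionally for all \(n,r,s\ge0\), so that \eqref{eq:path} has a meaning. Appending up steps shows that they then converge for \(n<0\) too. Unconditionally convergent sums in \(K\) may be restricted to subsets, regrouped, and multiplied.

\begin{remark}\label{rem:conv}
The convergence assumption holds in each of the following cases.
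\begin{enumerate}
\item The sets \(\gm_{n,r,s}\) are finite, as they are for \(R_{II}\) polynomials with all \(c_m=0\).
\item The nonzero \(\gamma_{m,k,i}\) are indeterminates, and the absolute value is given by the order of a formal power series. Indeed, only finitely many paths in \(\gm_{n,r,s}\) have a given number of steps other than \(U\).
\item The \(P_m\) are \(R_{II}\) polynomials over \(\mathbb C\), \(\theta=\sup_m|c_m|<1/4\), and \(|a_m|+|b_m|+|\lambda_m|\le e^{o(m)}\). To see this, note that \(H\), \(D\), and \(V\) lower the excess, so a path in \(\gm_{n,r,s}\) has at most \(M=n+r-s\) such steps. If it has \(k\) steps \(B\), then it has at most \(n+k\) steps \(U\), and its height is at most \(r+n+k\). There are \(O(k^M4^k)\) such paths, and each has weight at most \(\theta^ke^{o(k)}\) in absolute value.
\end{enumerate}
Case (3) extends \cite[Theorem~6.3]{KimSong}, where the coefficients are bounded. The same count shows that the sums for \(R_{II}\) polynomials are always well defined as formal power series in \(c_1,c_2,\dots\).
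\end{remark}

\section{A characterization of good bases}\label{sec:good}

In this section, we solve \cite[Problem~4.5]{KimSong} for all polynomials of type \(R\). No convergence assumption is needed here.

\begin{theorem}\label{thm:good}
For polynomials of type \(R\) with bandwidth \(\ell\), the following are equivalent.
\begin{enumerate}
\item The space \(W\) has a good basis.
\item There is no persistent zero.
\item For every \(k\ge0\), we have \(\gcd(\gamma_{k+\ell,k},P_{k+1},\dots,P_{k+\ell})=1\).
\end{enumerate}
If these conditions hold, then a good basis is indexed by
\[
  S_0=\{(n,m)\in\ZZ_{\ge0}^2: m<\ell\}\cup
  \{(n,m)\in\ZZ_{\ge0}^2: m\ge\ell,\ n<\deg\gamma_{m,m-\ell}\}.
\]
\end{theorem}

The proof uses two lemmas. The first locates the persistent zeros.

\begin{lemma}\label{lem:Z}
We have \(\alpha\in Z\) if and only if \(\alpha\) is a common zero of \(\gamma_{k+\ell,k},P_{k+1},\dots,P_{k+\ell}\) for some \(k\ge0\).
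\end{lemma}

\begin{proof}
If \(P_{k+1},\dots,P_{k+\ell}\) vanish at \(\alpha\), then \eqref{eq:rec} gives
\begin{equation}\label{eq:Zstep}
  P_{k+\ell+1}(\alpha)=-\gamma_{k+\ell,k}(\alpha)P_k(\alpha).
\end{equation}
If also \(\gamma_{k+\ell,k}(\alpha)=0\), then \(\ell+1\) consecutive polynomials vanish at \(\alpha\), and so do all later ones. Conversely, let \(\alpha\in Z\). Since \(P_0=1\), there is a largest \(k\) with \(P_k(\alpha)\ne0\). For this \(k\), \eqref{eq:Zstep} gives \(\gamma_{k+\ell,k}(\alpha)=0\).
\end{proof}

The second lemma describes all linear relations among the \(x^nQ_m\). Let
\[
  E=\bigoplus_{m\ge0}K[x]e_m,\qquad E'=\bigoplus_{m\ge0}K(x)e_m.
\]
The map \(f\mapsto Qf=\sum_mf_mQ_m\) sends \(E\) onto \(W\). Let \(N\subseteq E\) be its kernel. The relations \eqref{eq:rel} span the subspace \(JE\) of \(N\).

\begin{lemma}\label{lem:kernel}
The following statements hold.
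\begin{enumerate}
\item The map \(v\mapsto Jv\) is injective on \(E'\), and \(N=E\cap JE'\).
\item Let \(v\in E'\) and \(Jv\in E\). Then \(v_m-v_0P_m\in K[x]\) for all \(m\). In particular, \(v_0P_m\in K[x]\) for all large \(m\), and every pole of \(v_0\) in \(K\) lies in \(Z\).
\item Let \(h\in K(x)\) satisfy \(hP_m\in K[x]\) for all large \(m\). Then there is \(v\in E'\) with \(v_0=h\) and \(Jv\in E\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(v_k\) is the last nonzero entry of \(v\in E'\), then the last nonzero entry of \(Jv\) is
\begin{equation}\label{eq:last}
  (Jv)_{k+\ell}=-\gamma_{k+\ell,k}v_k.
\end{equation}
This proves injectivity. It also shows that, by eliminating last entries one at a time, we can write any \(f\in E\) as \(f=Jv+g\) with \(v,g\in E'\) and \(g_m=0\) for \(m\ge\ell\). Then \(Qf=Qg=(g_0,\dots,g_{\ell-1})\), so \(Qf=0\) implies \(f=Jv\). Together with \(QJ=0\), this proves (1).

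For (2), let \(f=Jv\) and \(u=v-v_0P\). Then \(u_0=0\) and \(Ju=f\), that is,
\[
  u_{m+1}=xu_m-\sum_{k\le m}\gamma_{m,k}u_k-f_m.
\]
By induction, every \(u_m\) is a polynomial. The remaining assertions follow because \(v_m=0\) for large \(m\).

For (3), choose \(M\ge0\) with \(hP_m\in K[x]\) for \(m>M\), and let \(v=\sum_{m=0}^MhP_me_m\). The vector \(v-hP\) has polynomial entries. Hence so does \(Jv=J(v-hP)\), and \(Jv\in E\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:Z}. For \(S\subseteq\ZZ_{\ge0}^2\), write \(E_S=\Span_K\{x^ne_m:(n,m)\in S\}\). The set of pairs \((n,m)\) with \(x^ne_m\in E_S+JE\) is closed and contains \(S\). Thus, if \(\ZZ_{\ge0}^2\) is the only closed set containing \(S\), then
\begin{equation}\label{eq:span}
  E=E_S+JE.
\end{equation}

Suppose that \(S\) indexes a good basis. Then \(E_S\cap N=0\), so \eqref{eq:span} and \(JE\subseteq N\) give \(N=JE\). If there were \(\alpha\in Z\), Lemma~\ref{lem:kernel} would provide \(v\in E'\) with \(v_0=1/(x-\alpha)\) and \(Jv\in N=JE\). Injectivity of \(J\) would then force \(v\in E\), which is false. Hence (1) implies (2).

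Now suppose that \(Z=\emptyset\). If \(v\in E'\) and \(Jv\in E\), then Lemma~\ref{lem:kernel}(2) shows first that \(v_0\) is a polynomial and then that \(v\in E\). Therefore \(N=JE\). By \eqref{eq:last}, a nonzero element of \(JE\) has, for some \(k\), a nonzero entry of degree at least \(\deg\gamma_{k+\ell,k}\) in row \(k+\ell\). Hence \(E_{S_0}\cap N=0\), and the family indexed by \(S_0\) is linearly independent.

Let \((n,m)\notin S_0\), and consider \eqref{eq:rel} with \(k=m-\ell\) and \(i=n-\deg\gamma_{m,m-\ell}\). The pair \((n,m)\) occurs in it. Every other occurring pair \((n',m')\) has either \(m'<m\), or \(m'=m\) and \(n'<n\). By induction on \(m\), and on \(n\) for fixed \(m\), a closed set containing \(S_0\) contains all pairs. By \eqref{eq:span}, the family also spans \(W\). Thus it is a good basis.
\end{proof}

\section{A master theorem without a basis condition}\label{sec:master}

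In this section, we prove our main result. Let
\[
  \DD=\Bigl\{\alpha\in K:\lim_{n\to\infty}\alpha^n\mu_{-n,0,t}=0\text{ for all } t\ge0\Bigr\}.
\]
This set is a disk centered at \(0\), in the sense that \(0\in\DD\) and that \(\beta\in\DD\) whenever \(|\beta|\le|\alpha|\) for some \(\alpha\in\DD\). In the proper case, \(\DD=K\) by \eqref{eq:proper}.

\begin{theorem}\label{thm:master}
Let \((P_m(x))_{m\ge0}\) be polynomials of type \(R\), of any bandwidth, whose weight sums converge. There is a unique linear functional \(\LL\) on \(W\) such that, for all \(n,r,s\ge0\),
\begin{equation}\label{eq:master}
  \LL(x^nP_r(x)Q_s(x))=\sum_{p\in\gm_{n,r,s}}\wt(p)
  +\sum_{\alpha\in Z\cap\DD}\Res_{x=\alpha}\,x^nP_r(x)Q_s^*(x).
\end{equation}
Moreover, a linear functional on \(W\) satisfying \eqref{eq:path} exists if and only if \(Z\cap\DD=\emptyset\).
\end{theorem}

The second sum in \eqref{eq:master} has finitely many nonzero terms, since \(Q_s^*\) has finitely many poles. The proof has three steps. We first encode the weight sums in generating functions. We then prove a decay estimate. Finally, we use it to evaluate the weight sums on the kernel \(N\).

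Let \(F=(F_m)_{m\ge0}\) be the row vector of the two-sided formal series
\[
  F_m(x)=\sum_{n\in\ZZ}\mu_{n,0,m}\,x^{-n-1}.
\]
Such series can be multiplied by polynomials, so \(Ff=\sum_mf_mF_m\) is defined for \(f\in E\). The next lemma uses the last-step and first-step decompositions, as in \cite[Section~3.2]{KimSong}.

\begin{lemma}\label{lem:F}
We have \(FJ=e_0^T\), and \(\mu_{n,r,s}=[x^{-1}]\,x^nP_r(x)F_s(x)\) for all \(n,r,s\ge0\).
\end{lemma}

\begin{proof}
Sorting the paths in \(\gm_{n+1,0,k}\) by their last step gives, for \(n\in\ZZ\),
\[
  \mu_{n+1,0,k}=\delta_{n,-1}\delta_{k,0}+\mu_{n,0,k-1}+\sum_{m,i}\gamma_{m,k,i}\,\mu_{n+i,0,m},
\]
where \(\mu_{n,0,-1}=0\) and the first term accounts for the empty path. This is the coefficient of \(x^{-n-1}\) in the identity \((FJ)_k=\delta_{k,0}\).

For \(n\ge0\), sorting the paths in \(\gm_{n+1,r,s}\) by their first step gives
\begin{equation}\label{eq:first}
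  \mu_{n,r+1,s}=\mu_{n+1,r,s}-\sum_{k,i}\gamma_{r,k,i}\,\mu_{n+i,k,s}.
\end{equation}
By \eqref{eq:rec}, the numbers \([x^{-1}]x^nP_rF_s\) satisfy the same recurrence. The two families agree for \(r=0\), and hence for all \(r\).
\end{proof}

\begin{lemma}\label{lem:decay}
For fixed \(i,s,t\ge0\), we have \(\mu_{n+i,0,s}\,\mu_{-n,0,t}\to0\) as \(n\to\infty\).
\end{lemma}

\begin{proof}
Fix an \(R\) path \(q\) from \((0,s)\) to some point \((j,0)\). One exists because we can go up to a height divisible by \(\ell\) and then descend by \(\ell\) at each step. Its weight is nonzero.

Let \(X_n\) be the set of paths in \(\gm_{n+i,0,s}\) that visit their endpoint only once, and let \(\xi_n\) be its weight sum. Cutting a path at its first visit to \((n+i,s)\) gives \(\mu_{n+i,0,s}=\xi_n\mu_{0,s,s}\).

Concatenation of step sequences defines a map
\[
  X_n\times\gm_{-n,0,t}\longrightarrow\gm_{i+j,0,t},\qquad (p,p')\longmapsto pqp'.
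\]
It is injective, since \(p\) is the part of \(pqp'\) up to the first visit to \((n+i,s)\). Each step moves at most one unit to the right, so every path in the image has at least \(n+i\) steps. Thus the image avoids any given finite subset of \(\gm_{i+j,0,t}\) once \(n\) is large. The sum \(\mu_{i+j,0,t}\) converges unconditionally, so the weight sum \(\xi_n\wt(q)\mu_{-n,0,t}\) of the image tends to \(0\). Multiplying by the constant \(\mu_{0,s,s}/\wt(q)\) proves the lemma.
\end{proof}

\begin{proposition}\label{prop:res}
If \(v\in E'\) and \(f=Jv\in E\), then
\[
  [x^{-1}]\,Ff=\sum_{\alpha\in Z\cap\DD}\Res_{x=\alpha}v_0(x).
\]
\end{proposition}

\begin{proof}
If \(v_0\) is a polynomial, then \(v\in E\) by Lemma~\ref{lem:kernel}(2). In this case \(Ff=(FJ)v=v_0\), and both sides are zero.

In general, let \(h_\alpha\) be the principal part of \(v_0\) at a pole \(\alpha\in K\). For large \(m\), the product \(v_0P_m\) is a polynomial, and hence so is \(h_\alpha P_m\). By Lemma~\ref{lem:kernel}(3), there is \(v^\alpha\in E'\) with \(v^\alpha_0=h_\alpha\) and \(Jv^\alpha\in E\). The first paragraph applies to \(v-\sum_\alpha v^\alpha\). By linearity, we may therefore assume that \(v_0=h_\alpha\) for a single \(\alpha\in Z\).

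Let \(\rho\) be the order of the pole, and let \(\varphi=Ff\). By Lemma~\ref{lem:kernel}(2), we have \((x-\alpha)^\rho v\in E\). Hence Lemma~\ref{lem:F} gives
\begin{equation}\label{eq:clear}
  (x-\alpha)^\rho\varphi=(x-\alpha)^\rho v_0\in K[x].
\end{equation}
For \(j\ge0\), consider \(\psi=(x-\alpha)^j\varphi\), and write \(\psi=\sum_{n\in\ZZ}\psi_nx^{-n-1}\). Since \(\psi=Fg\) with \(g=(x-\alpha)^jf\in E\), we have
\begin{equation}\label{eq:psi}
  \psi_n=\sum_{s,i\ge0}g_{s,i}\,\mu_{n+i,0,s},\qquad g_{s,i}=[x^i]g_s,
\end{equation}
where only finitely many \(g_{s,i}\) are nonzero. The coefficient of \(x^{-n-1}\) in \((x-\alpha)\psi\) is \(\psi_{n+1}-\alpha\psi_n\). We distinguish two cases.

\medskip\noindent
\textbf{Case 1: \(\alpha\in\DD\).}
We claim that \(\varphi\in K((x^{-1}))\). Otherwise, by \eqref{eq:clear}, there is a largest \(j\) such that \(\psi=(x-\alpha)^j\varphi\notin K((x^{-1}))\). Then \(\psi_{-n+1}=\alpha\psi_{-n}\) for all large \(n\), while \(\psi_{-n}\ne0\) for infinitely many \(n>0\). Hence \(\alpha\ne0\), and \(\alpha^n\psi_{-n}\) is eventually a nonzero constant. However, \eqref{eq:psi} and \(\alpha\in\DD\) give \(\alpha^n\psi_{-n}\to0\). This proves the claim.

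We may now cancel \((x-\alpha)^\rho\) from \eqref{eq:clear} in the field \(K((x^{-1}))\). Thus \(\varphi\) is the expansion of \(v_0\) at infinity, and \([x^{-1}]\varphi=\Res_{x=\alpha}v_0\).

\medskip\noindent
\textbf{Case 2: \(\alpha\notin\DD\).}
Here \(\alpha\ne0\), and we claim that \(\varphi\in K((x))\). Otherwise, take the largest \(j\) such that \(\psi=(x-\alpha)^j\varphi\notin K((x))\). Then \(\psi_{n+1}=\alpha\psi_n\) for all large \(n\), so eventually \(\psi_n=\theta\alpha^n\) with a constant \(\theta\ne0\). By \eqref{eq:psi} and Lemma~\ref{lem:decay}, we have \(\psi_n\mu_{-n,0,t}\to0\) for every \(t\). This says that \(\alpha\in\DD\), a contradiction.

Canceling in the field \(K((x))\), we find that \(\varphi\) is the expansion of \(v_0\) at \(0\). Since \(v_0\) has no pole there, \([x^{-1}]\varphi=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Define a linear functional \(\Phi\) on \(E\) by
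\[
  \Phi(f)=[x^{-1}]\,Ff+\sum_{\alpha\in Z\cap\DD}\Res_{x=\alpha}Q^*f.
\]
Let \(f\in N\). By Lemma~\ref{lem:kernel}(1), we have \(f=Jv\) for some \(v\in E'\), and then \(Q^*f=-v_0\) by \eqref{eq:QJ}. Proposition~\ref{prop:res} gives \(\Phi(f)=0\). Therefore \(\LL(Qf)=\Phi(f)\) defines a linear functional on \(W\). Taking \(f=x^nP_re_s\) and using Lemma~\ref{lem:F}, we obtain \eqref{eq:master}. Uniqueness follows from the case \(r=0\).

If \(Z\cap\DD=\emptyset\), then \eqref{eq:master} is \eqref{eq:path}. Conversely, suppose that a linear functional \(\LL'\) satisfies \eqref{eq:path}. The case \(r=0\) gives \(\LL'(Qf)=[x^{-1}]Ff\) for all \(f\in E\). If there were \(\alpha\in Z\cap\DD\), Lemma~\ref{lem:kernel} would give \(f=Jv\in N\) with \(v_0=1/(x-\alpha)\). By Proposition~\ref{prop:res}, we would have \(0=\LL'(Qf)=1\). Hence \(Z\cap\DD=\emptyset\).
\end{proof}

Since \(\DD=K\) in the proper case, Theorems~\ref{thm:good} and~\ref{thm:master} combine as follows.

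\begin{corollary}\label{cor:proper}
For proper polynomials of type \(R\), a linear functional satisfying \eqref{eq:path} exists if and only if \(W\) has a good basis. This functional satisfies \(\LL(x^nQ_m(x))=0\) for \(0\le n<m\).
\end{corollary}

For \(\ell=1\), the persistent zeros are exactly the common zeros of two consecutive polynomials. We thus obtain the following sharp form of \cite[Theorem~4.3]{KimSong}, which is the implication from (2) to (1).

\begin{corollary}\label{cor:R2}
For \(R_{II}\) polynomials, the following are equivalent.
\begin{enumerate}
\item Some linear functional on \(W\) satisfies \eqref{eq:path}.
\item The space \(W\) has a good basis.
\item The \(x^n\) with \(n\ge0\) and the \(x^nQ_m(x)\) with \(m\ge1\) and \(0\le n<\deg\gamma_m\) together form a good basis.
\item For every \(m\ge1\), the polynomials \(P_m(x)\) and \(c_mx^2+a_mx+\lambda_m\) are coprime.
\item For every \(m\ge1\), the polynomials \(P_m(x)\) and \(P_{m+1}(x)\) are coprime.
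\end{enumerate}
\end{corollary}

We close this section with two examples. The first illustrates the residue term, and the second illustrates the role of \(\DD\).

\begin{example}\label{ex:inner}
Consider \(R_{II}\) polynomials with \(\gamma_1=x-b_0\) and \(\gamma_m=1\) for \(m\ge2\). Then \(Z=\{b_0\}\), \(Q_0=Q_1=1\), and \(Q_1^*=1/(x-b_0)\). Formula \eqref{eq:path} would require both \(\LL(Q_0)=1\) and \(\LL(Q_1)=0\). Formula \eqref{eq:master} gives instead
\[
  \LL(x^n)=\mu_{n,0,0}=\mu_{n,0,1}+b_0^n.
\]
For instance, listing the paths gives \(\mu_{2,0,1}=b_0+b_1+1\) and \(\mu_{2,0,0}=b_0^2+b_0+b_1+1\).
\end{example}

\begin{example}\label{ex:outer}
Let \(K\) contain \(\mathbb Q((\epsilon))\) with the \(\epsilon\)-adic absolute value. Let \(\ell=1\) and
\[
  \gamma_{0,0}=\epsilon x^2,\qquad \gamma_{1,0}=1-\epsilon x,\qquad
  \gamma_{m,m}=0,\quad \gamma_{m+1,m}=1\quad(m\ge1).
\]
The steps that do not move to the right are \((-1,0)\) and \((0,-1)\), of weights \(\epsilon\) and \(-\epsilon\). All other steps have weight \(1\), so the weight sums converge. Since \(P_1=x(1-\epsilon x)\), Lemma~\ref{lem:Z} gives \(Z=\{1/\epsilon\}\). Hence \(W\) has no good basis. On the other hand, \(\mu_{-n,0,0}=\epsilon^n+O(\epsilon^{n+1})\) for \(n\ge0\), so \(1/\epsilon\notin\DD\). Therefore \eqref{eq:path} holds for the functional in Theorem~\ref{thm:master}.
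\end{example}

\section{A classification of orthogonality functionals}\label{sec:all}

In this section, the \(P_m(x)\) are \(R_{II}\) polynomials whose weight sums converge. An \emph{orthogonality functional} is a linear functional \(\MM\) on \(W\) such that \(\MM(x^nQ_m(x))=0\) for \(0\le n<m\). We regard \(K(x)\) as a subfield of \(K((x^{-1}))\), and we take coefficients and degrees in this field. Let
\[
  \eta_m=\sum_{i=1}^m(2-\deg\gamma_i),\qquad
  \eta=\sup_m\eta_m\in\ZZ_{\ge0}\cup\{\infty\}.
\]

\begin{theorem}\label{thm:all}
A linear functional \(\MM\) on \(W\) is an orthogonality functional if and only if there are \(\kappa\in K\) and \(h_j\in K\), for the integers \(j\ge\eta\), such that
\begin{equation}\label{eq:all}
  \MM(x^nP_r(x)Q_s(x))=\kappa\sum_{p\in\gm_{n,r,s}}\wt(p)
  +\sum_{j\ge\eta}h_j\,[x^j]\bigl(x^nP_r(x)Q_s(x)\bigr)
\end{equation}
for all \(n,r,s\ge0\). In this case, \(\kappa=\MM(1)-c_1\MM(xQ_1(x))\). For given \(\kappa\) and \((h_j)\), a linear functional satisfying \eqref{eq:all} exists if and only if \(\kappa=0\) or \(Z=\emptyset\).
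\end{theorem}

The last sum in \eqref{eq:all} has finitely many nonzero terms, and it is empty if \(\eta=\infty\). We first show that convergence prevents the degrees of the \(P_m\) from dropping.

\begin{lemma}\label{lem:degree}
For all \(m\ge0\), we have \(\deg P_m=m\) and \(\deg Q_m=\eta_m-m\).
\end{lemma}

\begin{proof}
By \eqref{eq:R2}, we have \(\deg P_m\le m\), and \(u_m=[x^m]P_m\) satisfies \(u_0=u_1=1\) and \(u_{m+1}=u_m-c_mu_{m-1}\). Let \(T\) be the matrix indexed by \(0,\dots,m-1\) with \(T_{i,i+1}=1\), \(T_{i,i-1}=c_i\), and all other entries zero. The recurrence gives \(u_m=\det(I-T)\). The \((r,s)\) entry of \(\sum_{j\ge0}T^j\) is the weight sum of the paths in \(\gm_{s-r,r,s}\) that use only \(U\) and \(B\) and stay below height \(m\). Hence this series converges, and its sum is an inverse of \(I-T\). Thus \(u_m\ne0\). The second formula follows from \(\deg d_m=2m-\eta_m\).
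\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let \(\MM\) be an orthogonality functional, and let \(\widetilde F\) be the row vector with entries
\[
  \widetilde F_m=\sum_{n\ge0}\MM(x^nQ_m)x^{-n-1}.
\]
Then \(\deg\widetilde F_m\le-m-1\), so
\[
  (\widetilde FJ)_k=(x-b_k)\widetilde F_k-\widetilde F_{k-1}-\gamma_{k+1}\widetilde F_{k+1}
\]
has degree at most \(-k\), where \(\widetilde F_{-1}=0\). For \(n\ge0\), its coefficient of \(x^{-n-1}\) is \(\MM(x^n(QJ)_k)=0\). Hence it is zero for \(k\ge1\) and constant for \(k=0\). Computing the constant, we get
\begin{equation}\label{eq:kappa}
  \widetilde FJ=\kappa e_0^T,\qquad \kappa=\MM(1)-c_1\MM(xQ_1).
\end{equation}

By \eqref{eq:proper}, the series \(F_m\) also lies in \(K((x^{-1}))\) and has degree at most \(-m-1\). By Lemma~\ref{lem:F}, we have \((\widetilde F-\kappa F)J=0\). A row vector over \(K((x^{-1}))\) annihilated by \(J\) is determined by its initial entry. Therefore
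\begin{equation}\label{eq:hQ}
  \widetilde F_m=\kappa F_m+hQ_m,\qquad m\ge0,
\end{equation}
for some \(h\in K((x^{-1}))\). Lemma~\ref{lem:degree} now gives \(\deg h\le-\eta_m-1\) for every \(m\), so \(h=\sum_{j\ge\eta}h_jx^{-j-1}\). Setting \(m=s\) in \eqref{eq:hQ}, multiplying by \(x^nP_r\), and taking the coefficient of \(x^{-1}\) yields \eqref{eq:all}.

Conversely, suppose that \eqref{eq:all} holds. For \(n<m\), we have \(\mu_{n,0,m}=0\) and \(\deg(x^nQ_m)<\eta\), so \(\MM\) is an orthogonality functional. The case \(r=0\) of \eqref{eq:all} gives \eqref{eq:hQ}, and hence \(\kappa\) is as in \eqref{eq:kappa}.

Finally, \(g\mapsto\sum_{j\ge\eta}h_j[x^j]g\) is a linear functional on \(W\) for any \((h_j)\). Thus \eqref{eq:all} can always be satisfied if \(\kappa=0\). If \(\kappa\ne0\), it can be satisfied exactly when \eqref{eq:path} can, which by Theorem~\ref{thm:master} means that \(Z=\emptyset\).
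\end{proof}

\begin{corollary}\label{cor:favard}
An orthogonality functional with \(\MM(1)\ne c_1\MM(xQ_1(x))\) exists if and only if the conditions in Corollary~\ref{cor:R2} hold. Under these conditions, the orthogonality functionals form a one-dimensional space if and only if \(c_m=0\) for infinitely many \(m\).
\end{corollary}

\begin{proof}
The first statement is contained in Theorem~\ref{thm:all}. For the second, note that \(\eta=\infty\) exactly when \(c_m=0\) for infinitely many \(m\). In that case, \eqref{eq:all} says that \(\MM=\kappa\LL\). If \(\eta<\infty\), then \(g\mapsto[x^\eta]g\) is a nonzero orthogonality functional with \(\kappa=0\), whereas \(\LL\) has \(\kappa=1\).
\end{proof}

For type \(R_I\), this recovers the existence and uniqueness of an orthogonality functional with \(\MM(1)=1\) \cite[Theorem~2.1]{IM}, \cite[Theorem~2.1]{KimStanton}. It also shows that the hypothesis \(P_m(-\lambda_m/a_m)\ne0\) made there is necessary.

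\section{Generalized moments with constant recurrence coefficients}\label{sec:const}

In this section, we solve \cite[Problem~7.4]{KimSong}. We consider \(R_{II}\) polynomials with \(b_m=b\) and \(\gamma_m=cx^2+ax+\lambda\), where \(a,b,c,\lambda\) are indeterminates. If \(\alpha\) is a zero of \(\gamma_m\), then \(P_m(\alpha)=(\alpha-b)^m\ne0\). Hence, by Corollary~\ref{cor:R2}, the \(\mu_{n,r,s}\) are the generalized moments of \(\LL\). Finite models for \(r=s=0\) were given in \cite[Propositions~7.1 and~7.3]{KimSong}.

Let \(\CC=(1-\sqrt{1-4c})/(2c)\) be the Catalan generating function, and let
\[
  \Delta(w)=(1-aw)^2-4c(1+bw+\lambda w^2).
\]
Define the formal power series
\[
  A(w)=\sum_{k\ge0}A_kw^k=\frac{1-aw-\sqrt{\Delta(w)}}{2c},\qquad
  Y_r(w)=\frac{1-(A(w)-1-bw)^{r+1}}{\sqrt{\Delta(w)}}.
\]
Then \(A\) is the unique power series in \(a,b,c,\lambda,w\) with
\begin{equation}\label{eq:A}
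  A=1+bw+\lambda w^2+awA+cA^2.
\end{equation}
Thus \(A_0=\CC\) and, for \(k\ge1\),
\[
  \sqrt{1-4c}\,A_k=b\delta_{k,1}+\lambda\delta_{k,2}+aA_{k-1}+c\sum_{i=1}^{k-1}A_iA_{k-i}.
\]
We also have \(\sqrt\Delta=1-aw-2cA\). Hence each coefficient of \(A\) and \(Y_r\) is a polynomial in \(a,b,c,\lambda,\CC\), and \(1/\sqrt{1-4c}\), which is obtained in finitely many operations.

\begin{definition}\label{def:Luk}
Let \(\Luk_{n,r,s}\) be the set of lattice paths in \(\ZZ\times\ZZ_{\ge0}\) from \((0,r)\) to \((n,s)\) that consist of one initial step \((0,-k)\) with \(k\ge0\), followed by \(n\) \L{}ukasiewicz steps, that is, steps of the form \((1,1-k)\) with \(k\ge0\). The initial step \((0,-k)\) has weight \([w^k]Y_r(w)\), and a step \((1,1-k)\) has weight \(A_k\). We write \(\wt'(p)\) for the product of these weights.
\end{definition}

The set \(\Luk_{n,r,s}\) is finite, because the values of \(k\) along a path sum to \(n+r-s\).

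\begin{theorem}\label{thm:finite}
For all \(n,r,s\ge0\), we have
\[
  \mu_{n,r,s}=\sum_{p\in\Luk_{n,r,s}}\wt'(p)=[w^{n+r-s}]\,A(w)^nY_r(w).
\]
\end{theorem}

\begin{proof}
A \emph{block} is a word in \(U,H,D,V,B\) whose horizontal displacement is \(1\) and whose nonempty prefixes all have positive horizontal displacement. Mark a block with \(w^k\) if it lowers the excess by \(k\), so that its total displacement is \((1,1-k)\). The steps \(U,H,D,V,B\) then contribute \(1,bw,\lambda w^2,aw,c\), respectively. A block is a single step \(U\), \(H\), or \(D\), or a block followed by \(V\), or two blocks followed by \(B\). In the last case, the first block ends at the last proper prefix of horizontal displacement \(1\). Hence the generating function for blocks satisfies \eqref{eq:A} and equals \(A(w)\).

Cut a path in \(\gm_{n,r,s}\) at its last points of abscissa \(0,1,\dots,n\). This decomposes it uniquely into a path in \(\gm_{0,r,t}\), for some \(0\le t\le r\), followed by \(n\) blocks. Within a block, every point after the first has abscissa and excess at least those of the endpoint. Its height is therefore at least that of the endpoint. Thus a sequence of blocks stays at nonnegative heights if and only if the cut points do. It follows that
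\begin{equation}\label{eq:blocks}
  \mu_{n,r,s}=\sum_{t=0}^r\mu_{0,r,t}\,L_{n,t,s},
\end{equation}
where \(L_{n,t,s}\) is the weight sum of the paths in \(\ZZ\times\ZZ_{\ge0}\) from \((0,t)\) to \((n,s)\) with steps \((1,1-k)\) of weight \(A_k\). It now suffices to prove that
\begin{equation}\label{eq:closed}
  \mu_{n,r,s}=[w^{n+r-s}]\,A^nY_r.
\end{equation}
Indeed, the case \(n=0\) of \eqref{eq:closed} turns \eqref{eq:blocks} into the sum over \(\Luk_{n,r,s}\).

First let \(r=0\). The paths in \(\gm_{0,0,0}\) are the Dyck words in \(U\) and \(B\), so \(\mu_{0,0,0}=\CC=A_0\). By \eqref{eq:blocks}, we have \(\mu_{n,0,s}=A_0L_{n,0,s}\). This is the weight sum of the sequences of \(n+1\) \L{}ukasiewicz steps whose total rise is \(s+1\) and whose nonempty prefixes all have positive rise. The cycle lemma \cite{DM} states that a sequence of integers at most \(1\) with sum \(j>0\) has exactly \(j\) cyclic shifts with all partial sums positive. Therefore
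\begin{equation}\label{eq:cycle}
  \mu_{n,0,s}=\frac{s+1}{n+1}[w^{n-s}]A^{n+1}=[w^{n-s}]\,A^n(A-wA').
\end{equation}
Put \(G=A-1-bw=cA^2+awA+\lambda w^2\). Differentiating \eqref{eq:A} gives \(A'\sqrt\Delta=b+2\lambda w+aA\). Hence
\[
  (A-wA')\sqrt\Delta=A-bw-2G=1-G.
\]
Thus \(A-wA'=Y_0\), and \eqref{eq:closed} holds for \(r=0\).

For \(r\ge0\), the series \(Y_r=(1-G^{r+1})/\sqrt\Delta\) satisfy \(Y_{r+1}=(1+G)Y_r-GY_{r-1}\), where \(Y_{-1}=0\). Equivalently,
\[
  Y_{r+1}=(A-bw)Y_r-(cA^2+awA+\lambda w^2)Y_{r-1}.
\]
Let \(\nu_{n,r,s}\) denote the right-hand side of \eqref{eq:closed}. Multiplying the last identity by \(A^n\) and taking the coefficient of \(w^{n+r+1-s}\) gives
\[
  \nu_{n,r+1,s}=\nu_{n+1,r,s}-b\nu_{n,r,s}-c\nu_{n+2,r-1,s}-a\nu_{n+1,r-1,s}-\lambda\nu_{n,r-1,s},
\]
with \(\nu_{n,-1,s}=0\). This is the recurrence \eqref{eq:first}, so \eqref{eq:closed} follows by induction on \(r\).
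\end{proof}

For example, \(\Luk_{2,0,1}\) has two paths, each of weight \(\CC A_0A_1\). Hence
\[
  \mu_{2,0,1}=\frac{2\CC^2(b+a\CC)}{\sqrt{1-4c}}=2a+2b+(10a+8b)c+\cdots,
\]
in agreement with the coefficient of \(c\) found in \cite[Section~7]{KimSong}. In the language of Riordan arrays, \((A_k)\) is the \(A\)-sequence of the array \((\mu_{n,0,s})\). Riordan arrays were applied to type \(R_I\) polynomials with constant coefficients by Barry \cite{Barry}.

\begin{remark}\label{rem:long}
Kim and Song observed that Motzkin--Schr\"oder paths cannot produce all the \(\mu_{n,r,s}\). In fact, no finite set of steps of the forms \((1,j)\) with \(j\in\mathbb Z\) and \((0,-k)\) with \(k\ge1\) suffices, even for \(r=0\) and with weights depending on the height. Suppose that \(\mu_{n,0,m}\) were a constant \(\kappa_m\) times the weight sum of such paths from \((0,0)\) to \((n,m)\). By \eqref{eq:cycle} and Lagrange inversion, \(\sum_n\mu_{n,0,m}z^{n+1}=\omega^{m+1}\), where \(\omega=zA(\omega)\). Sorting the paths that end at height \(0\) by their last step would give
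\[
  \frac{\omega}{\kappa_0}=z+\sum_m(u_m+v_mz)\frac{\omega^{m+1}}{\kappa_m}
\]
with finitely many constants \(u_m\) and \(v_m\). Then \(z=\omega/A(\omega)\) would be a rational function of \(\omega\), and \(\Delta\) would be a square. This is impossible, since \(\Delta\) has the nonzero discriminant \(16c(a^2+ab+b^2c+\lambda-4c\lambda)\).
\end{remark}

Equation \eqref{eq:A} is quadratic because an \(R_{II}\) path moves back by at most one unit in each step. Longer backward steps appear for larger bandwidth, which suggests the following problem.

\begin{problem}
Find an analogue of the closed formula in Theorem~\ref{thm:finite} for proper polynomials of type \(R\) with bandwidth \(\ell\ge2\) such that \(\gamma_{m,k}\) depends only on \(m-k\).
\end{problem}

\end{document}
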